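\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\RR}{RR}

\title{Locally Private Heavy Hitters: Optimal Error for Every $\epsilon$ and $\delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how accurately the most common element held by $n$ parties can be found under $(\epsilon,\delta)$-local differential privacy. The characterization covers every $n$, every universe size $N$, every $\epsilon$, and all $\delta$ and failure probabilities $\beta$ with $2\beta+\delta$ bounded away from $1$. The lower bounds allow arbitrary interaction, and the matching protocols run in expected time $\mathrm{poly}(n,\log N)$. The known rate $\Theta(\sqrt{n\log(N/\beta)}/\epsilon)$, established for non-interactive protocols with $\epsilon=O(1)$ and $\delta\ll 1/n$, is a special case. Once the error exceeds $1/\delta$, it no longer depends on $N$: for $\delta\le\epsilon^2\le1$, the universe behaves as if it had $\epsilon^2/\delta$ elements. For $\epsilon\le1$ we also determine the optimal non-interactive error, which can be larger than the interactive one by a factor of $\log(1/\beta)$.
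\end{abstract}

\section{Introduction}
Suppose that the maker of a phone keyboard wants to learn which word missing from its dictionary is typed most often. Each of $n$ customers holds one such word, out of an enormous number $N$ of possible strings. The words may be sensitive, so the maker promises to collect only randomized answers that say little about any one customer. How popular a word can it find? How much does it gain by weakening the promise, or by choosing later questions in light of earlier answers?

Hsu, Khanna and Roth~\cite{HKR12} formalized this as the \emph{heavy hitters} problem in the \emph{local} model of differential privacy. A protocol has error $\alpha$ if, with probability $1-\beta$, it returns an element whose count is within $\alpha$ of the largest count. They gave a protocol with error $O(\sqrt{n\log(N/\beta)\log(1/\delta)}/\epsilon)$, and a lower bound of $\Omega(\sqrt n)$ for $\epsilon\le1/2$ and $\delta$ bounded away from $1$. Later work~\cite{BS15,BNS18} showed that the optimal error is $\Theta(\sqrt{n\log(N/\beta)}/\epsilon)$ when the protocol is non-interactive, $\epsilon=O(1)$ and $\delta\ll1/n$.

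We remove all three restrictions, and we find that the answer changes when they are removed. As in~\cite{HKR12}, we ask for \emph{efficient} protocols, whose running time is polynomial in $n$ and $\log N$.

\subsection{Our Results}
Our bounds are expressed through the quantities
\[
\kappa=\frac{(e^\epsilon-1)^2}{e^\epsilon},\qquad \lambda=\kappa+\delta .
\]
Thus $\kappa$ has order $\epsilon^2$ for $\epsilon\le1$ and order $e^\epsilon$ for $\epsilon\ge1$. For $L>0$, let $\Phi(L)$ be the positive solution $a$ of $a\log(1+\lambda a/n)=L$. It is within a factor of $2$ of $L/\log(1+\sqrt{\lambda L/n})$. Define
\[
\cE(b)=\min\left\{\,n,\quad \Phi\Big(\log\frac N\beta\Big),\quad \frac b\delta+\Phi\Big(\log\frac{\lambda}{\delta\beta}\Big)\right\},
\]
where the last term is omitted if $\delta=0$.

Privacy for interactive protocols has two natural meanings, and we treat both. A protocol is \emph{local} if its transcript is differentially private. This is the fully interactive model of~\cite{JMNR19}. It is \emph{strictly local} if each individual is also protected against a server that deviates from the protocol. For a class of protocols, let $\alpha^*$ be the least error achievable with failure probability $\beta$.

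\begin{theorem}\label{thm:main}
Fix $\gamma\in(0,1)$. Let $n\ge1$ and $N\ge2$, let $\epsilon,\delta\ge0$ be not both zero, and let $\beta>0$ satisfy $2\beta+\delta\le1-\gamma$.
\begin{enumerate}
\item[(a)] For $(\epsilon,\delta)$-local protocols, $1+\alpha^*=\Theta\big(1+\cE(1)\big)$.
\item[(b)] For strictly $(\epsilon,\delta)$-local protocols, $1+\alpha^*=\Theta\big(1+\cE(\log(1/\beta))\big)$. If $\epsilon\le1$, the same holds for non-interactive protocols.
\end{enumerate}
The upper bounds have absolute constants and are attained in expected time $\mathrm{poly}(n,\log N)$. The constants in the lower bounds depend only on $\gamma$.
\end{theorem}

The condition on $2\beta+\delta$ cannot be dropped from (a). If $N=2$ and $2\beta+\delta\ge1$, a local protocol achieves error $0$ by reading all of the data with probability $\delta$ and guessing otherwise.

For $\epsilon\le1$, the bound in (a) has order
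\[
\min\left\{n,\quad \sqrt{\frac{n\log(N/\beta)}{\epsilon^2+\delta}},\quad \frac1\delta+\sqrt{\frac{n\log\big((1+\epsilon^2/\delta)/\beta\big)}{\epsilon^2+\delta}}\right\}.
\]
So the rate of~\cite{BS15,BNS18}, whenever it is below $n$, remains optimal under full interaction for all $\delta\le\epsilon/\sqrt{n\log(N/\beta)}$. Beyond that point it can be beaten. Take $\epsilon=1$, $\beta=1/10$ and $N=2^n$. The optimal error is $\Theta(n)$ at $\delta=0$, it is $\Theta(n^{0.9})$ at $\delta=n^{-0.9}$, and it is $\Theta(\sqrt{n\log n})$ at $\delta=n^{-1/2}$.

The theorem also says when interaction helps for $\epsilon\le1$: its only effect is to remove the factor $\log(1/\beta)$ from the term $\log(1/\beta)/\delta$. For instance, with $\epsilon=1$, $N=2^n$, $\delta=n^{-2/3}$ and $\log(1/\beta)=n^{1/3}$, the error is $\Theta(n^{2/3})$ for local protocols and $\Theta(n)$ for non-interactive ones.

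Finally, for pure privacy with $\epsilon\ge1$, the theorem gives an efficient protocol with the optimal error, of order $L/\log(1+\sqrt{e^\epsilon L/n})$ with $L=\log(N/\beta)$, whenever this lies between $1$ and $n$.

\subsection{Our Techniques}
Our basic protocol has $\delta=0$. It questions the individuals one at a time and grows a trie. Each individual sends a noisy indicator vector of the leaf above her element, and a leaf is split once a sequential test finds it popular. Every element obtains its own leaf after only $O(\alpha)$ of its holders have reported, so the earlier reports can be discarded. When $\epsilon$ is large, indicator vectors are too noisy for elements with very large counts. There are few such elements, and we switch to randomized response on a short list as soon as one appears.

We use $\delta>0$ only to shrink the universe. A sample of rate $\delta$ ranks all but the $\lambda/\delta$ most common elements well enough, which leaves a short list for the basic protocol. When the sample is too small for this, we first find a heavy hash bucket and then look up one of its members.

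For the lower bounds we plant a heavy element among $k$ decoys with random counts. The decoys must fluctuate enough to hide the planted element from a sample of rate $\delta$, but not enough to overtake it. Both requirements can be met because, under any amount of interaction, the transcript retains at most a $\delta$ fraction of the input divergence, plus a term due to $\epsilon$. An anti-concentration argument covers the case in which $\beta$ and $\delta$ are both constants.

\subsection{Related Work}
The local model was formalized in~\cite{KLNRS08}. The closest works to ours are those of Bassily and Smith~\cite{BS15} and Bun, Nelson and Stemmer~\cite{BNS18}. The former gave an efficient protocol and a matching lower bound for constant $\beta$, and the latter obtained the optimal dependence on $\beta$. See~\cite{BNST17,WW22} for other efficient protocols. These papers list all frequent elements and estimate their counts. That task is at least as hard as ours, so our lower bounds apply to it.

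For large $\epsilon$, earlier work concerns non-interactive estimation of the whole histogram. Ghazi et al.~\cite{GGKPV21} prove a lower bound of $\tilde\Omega(\min\{n^{1/4},\sqrt N\})$ at $\epsilon=\log n+O(1)$. Canonne and Gentle~\cite{CG25} prove a lower bound of order $\sqrt{n\log N/e^\epsilon}+(\log N)/\epsilon$ on the expected error for $\delta=0$, and state an upper bound within a factor $\log n$ of it. That upper bound seems hard to reconcile with~\cite{GGKPV21}, and we rely on neither paper.

Several of our ingredients are known. Noisy indicator vectors come from~\cite{EPK14,WBLJ17}, private search in a prefix tree from~\cite{BNST17,WLJ17}, and isolation by hashing is used in~\cite{BS15}. Zhu et al.~\cite{ZKMSL20} find candidates by sampling, with a trusted server. Our splitting rule is Page's cumulative sum test~\cite{Page54}, and counting an element only after it is detected is the ``sample and hold'' idea of~\cite{EV02}. Planted instances are used in~\cite{DJW13,BS15}. Lower bounds for full interaction based on the product form of transcripts appear in~\cite{BGMNW16,DR19,JMNR19,BCO20}, and contraction inequalities for arbitrary $\delta$ in~\cite{AAC21}. Our anti-concentration argument refines those of~\cite{MMPRTV10,HKR12}. For $\Omega(\sqrt n)$ bounds on counting, see also~\cite{BNO08,CSS12}.

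\section{Preliminaries}
Individual $i\in[n]$ holds $x_i\in[N]$. We write $v_y$ for the number of holders of $y$, we write $M=\max_yv_y$, and we fix an element $y^*$ of count $M$. Logarithms are natural. Throughout, $K=e^\epsilon$ and $B=\log(1/\beta)$. Since $\beta<1/2$, we have $B>\log2$. Running times count operations on real numbers, and draws of uniform real numbers, at unit cost.

\begin{definition}
An element $y$ is \emph{correct} if $v_y\ge M-\alpha$. A protocol is \emph{$(\alpha,\beta)$-accurate} if on every database its output is correct with probability at least $1-\beta$.
\end{definition}

Let $I(a)=a\log(1+\lambda a/n)$, so that $\Phi=I^{-1}$. Let $\Phi_0$ be defined like $\Phi$, with $\kappa$ in place of $\lambda$. The definitions give
\begin{equation}\label{eq:phi}
\Phi(L)\ge\sqrt{nL/\lambda},\qquad \Phi(cL)\le c\,\Phi(L)\ \text{ for }c\ge1,\qquad \Phi_0(L)\le2\Phi(L)\ \text{ if }\kappa\ge\delta .
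\end{equation}
To check the closed form given in the introduction, put $x=\lambda\Phi(L)/n$ and $r=\lambda L/n=x\log(1+x)$. Then $x^2/(1+x)\le r\le x^2$, so $1+\sqrt r\le1+x\le(1+\sqrt r)^2$, and $\Phi(L)=L/\log(1+x)$.

\subsection{Differential Privacy}
Two distributions $P,P'$ are \emph{$(\epsilon,\delta)$-close} if $P(E)\le e^\epsilon P'(E)+\delta$ and $P'(E)\le e^\epsilon P(E)+\delta$ for every event $E$. In a protocol, a server repeatedly picks an individual and a query, based on its coins and on all earlier answers. The individual answers using her element and her private coins. The \emph{transcript} $T$ records all queries, all answers and the output. We take the message sets and the number of rounds to be finite, but arbitrarily large.

\begin{definition}
A protocol is \emph{$(\epsilon,\delta)$-local} if the laws of $T$ on any two databases that differ in one individual's element are $(\epsilon,\delta)$-close. It is \emph{strictly $(\epsilon,\delta)$-local} if, for every individual and every strategy for questioning her, the laws of the conversation under any two values of her element are $(\epsilon,\delta)$-close. A \emph{non-interactive} protocol is a strictly local protocol that chooses all queries before seeing any answer.
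\end{definition}

Every strictly local protocol is local. For any protocol, grouping the probabilities of the successive messages by speaker gives nonnegative functions $f_i$ with
\begin{equation}\label{eq:product}
\Pr[T=t\mid x_1,\dots,x_n]=f_0(t)\prod_{i=1}^nf_i(t,x_i).
\end{equation}

For a bit $b$, let $\RR(b)$ be the marked symbol $b^*$ with probability $\delta$. Otherwise, let it be $b$ with probability $K/(K+1)$ and $1-b$ with probability $1/(K+1)$.

\begin{theorem}[\cite{KOV15}; for interactive mechanisms, \cite{Lyu22,VZ23}]\label{thm:rr}
Suppose that a mechanism has a one-bit input $b$, and that its output laws for $b=0$ and $b=1$ are $(\epsilon,\delta)$-close. Then it can be simulated exactly from one sample of $\RR(b)$. The same holds for an interactive mechanism whose two conversation laws are $(\epsilon,\delta)$-close for every questioning strategy.
\end{theorem}

We use the next result only for the non-interactive upper bound.

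\begin{theorem}[{\cite[Section 3.3]{BNS18}}]\label{thm:bns}
For $0<\epsilon\le1$ there is an efficient non-interactive $(\epsilon,0)$-local protocol which, with probability $1-\beta$, outputs a list containing every element of count at least $\Delta=O(\sqrt{n\log(N/\beta)}/\epsilon)$, and estimates the count of every listed element to within $\Delta$.
\end{theorem}

\subsection{Probabilistic Tools}
We write $\kl(p,q)$ for the divergence between Bernoulli variables of means $p$ and $q$. We use three Chernoff bounds for $Y\sim\Bin(m,q)$. If $mq\le\mu$, then $\Pr[Y\ge\mu+t]\le e^{-t^2/(2\mu+t)}$. If $mq\ge\mu$, then $\Pr[Y\le\mu-t]\le e^{-t^2/(2\mu)}$. If $r\ge q$, then $\Pr[Y\ge mr]\le e^{-m\kl(r,q)}$. We also use Ville's inequality: a nonnegative supermartingale that starts at $1$ ever reaches $e^t$ with probability at most $e^{-t}$.

For any event $E$, data processing and Pinsker's inequality give
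\begin{equation}\label{eq:event}
\KL(P\|P')\ge P(E)\log\frac1{P'(E)}-\log2,\qquad \KL(P\|P')\ge2\big(P(E)-P'(E)\big)^2.
\end{equation}
Since $\kl(p,q)+\kl(q,p)=(p-q)\log\big(1+\frac{p-q}{q(1-p)}\big)$, we have
\begin{equation}\label{eq:kl}
\kl(p,q)\le(p-q)\log\big(1+2(p-q)/q\big)\qquad\text{for }0<q\le p\le1/2 .
\end{equation}

\begin{lemma}\label{lem:smooth}
If $Y$ is a sum of independent bits and has variance $\sigma^2>0$, then $|\Pr[Y=s]-\Pr[Y=s+w]|\le w/\sigma^2$ for all integers $s$ and $w\ge0$.
\end{lemma}
\begin{proof}
The characteristic function of a bit of mean $p$ has squared modulus $1-4p(1-p)\sin^2(t/2)$. So that of $Y$ has modulus at most $e^{-2\sigma^2t^2/\pi^2}$ on $[-\pi,\pi]$. By Fourier inversion the difference is at most $\frac1{2\pi}\int w|t|e^{-2\sigma^2t^2/\pi^2}\,dt\le\pi w/(4\sigma^2)$.
\end{proof}

\section{Efficient Algorithms}
This section proves the upper bounds of Theorem~\ref{thm:main}. We first treat pure privacy, and then give two ways of using $\delta$.

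\subsection{An Upper Bound via a Growing Trie}
Let $\epsilon>0$. For later use, we allow an individual to hold a blank $\bot$, which counts toward no element. Set
\[
a=\max\{1,\Phi_0(\log(10N/\beta))\},\qquad \rho=1+\kappa a/n,\qquad L=a\log\rho\ge\log(10N/\beta).
\]
If $a>n$, we return any element and estimate its count by $0$. So assume $a\le n$, which gives $1<\rho\le1+\kappa\le K$. The other parameters are
\begin{gather*}
u=\frac{\sqrt\rho}{1+\sqrt\rho},\qquad q=\frac{\sqrt\rho}{K+\sqrt\rho},\qquad g=u-q,\qquad \theta=\frac{\log\rho}{64}=\frac{L}{64a},\\
Q=n+\lceil\sqrt\rho\,\rceil,\qquad h=\frac{\log(2nQ)}\theta,\qquad R=10^5\Big(L+\frac n\kappa\Big).
\end{gather*}
Write the elements as strings of $d=\lceil\log N/\log Q\rceil$ digits in base $Q$. A \emph{node} is a nonempty prefix of an element. Our mechanism, \emph{Trie-HH} (Algorithm~\ref{alg:trie}), maintains a set $F$ of nodes that contains exactly one prefix of each element.

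\begin{algorithm}[ht]
\caption{Trie-HH}\label{alg:trie}
\begin{algorithmic}
\REQUIRE Private values $x_i\in[N]\cup\{\bot\}$; parameters $\epsilon,\beta$.
\ENSURE An element and an estimate of its count.
\STATE Order the individuals uniformly at random. Let $F$ be the set of nodes of length $1$.
\STATE All counters $W_c$ and $\hat v_y$ start at $0$.
\STATE \textbf{Phase 1.}
\WHILE{individuals remain and $\max_y\hat v_y<R$}
\STATE The next individual $i$ sends independent bits $(b_c)_{c\in F}$, where $b_c$ has mean $u$ if $c$ is a prefix of $x_i$, and mean $q$ otherwise. Put $z_c=(b_c-q)/g$.
\STATE For each $y\in F$ of length $d$, set $\hat v_y\gets\hat v_y+z_y$.
\STATE For each shorter $c\in F$, set $W_c\gets\max\{0,\,W_c+z_c-2a/n\}$.
\STATE \emph{Split} each $c\in F$ with $W_c\ge h$, replacing it in $F$ by its children.
\ENDWHILE
\STATE If $\max_y\hat v_y<R$, return a maximizer of $\max\{\hat v_y,0\}$ and the maximum.
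\STATE \textbf{Phase 2.} Let $S=\{y:\hat v_y\ge R/20\}$.
\FOR{each remaining individual}
\STATE She replaces her value by $\bot$ if it is outside $S$. She reports this value with probability $K/(K+|S|)$, and each other member of $S\cup\{\bot\}$ with probability $1/(K+|S|)$.
\STATE For each $y\in S$, add $\big((K+|S|)\mathbf 1[\text{the report is }y]-1\big)/(K-1)$ to $\hat v_y$.
\ENDFOR
\RETURN a maximizer of $\hat v_y$ over $S$ and the maximum.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
Trie-HH is strictly $(\epsilon,0)$-local.
\end{lemma}
\begin{proof}
Each individual answers once. In Phase 1 at most one of her bits has mean $u$, so changing her value changes the probability of a report by a factor of at most $\frac uq\cdot\frac{1-q}{1-u}=K$. In Phase 2 the factor is also at most $K$.
\end{proof}

We next bound the noise in one report. Put $\omega=\frac14\rho^{-1/4}\log\rho$. We have $R=10^5a\big(\log\rho+\frac1{\rho-1}\big)$ and $1-1/\rho\le\log\rho\le\rho-1$. Also $xe^{-x/4}\le4/e$ and $x^2e^{-x/4}\le64/e^2$ for $x\ge0$, and $\log\rho\le4(\rho^{1/4}-1)$. These facts give
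\begin{equation}\label{eq:params}
\omega\le\frac12,\qquad R\ge10^5a,\qquad \omega R\le3\cdot10^5a,\qquad \theta\rho^{3/4}\le\frac{\kappa a}{16n}.
\end{equation}

\begin{lemma}\label{lem:noise}
\begin{enumerate}
\item[(i)] If $\EE\xi=0$ and $|\xi|\le4K/(K-1)$, then $\log\EE e^{\pm\theta\xi}\le\theta^2\rho^{1/4}\Var\xi$.
\item[(ii)] In a step of Phase 1, let $\chi\in\{0,1\}$ indicate whether $c$ is a prefix of $x_i$. Given the past, $\log\EE e^{\pm\theta(z_c-\chi)}\le\theta(2a/n+\omega\chi)$.
\item[(iii)] $(d-1)(h+1/g)\le256a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\log\rho\le K-1$, we have $4\theta K/(K-1)\le(1+\log\rho)/16$. Part (i) now follows from $e^x\le1+x+\frac12x^2e^{|x|}$.

For (ii), note that
\[
g=\frac{\sqrt\rho\,(K-1)}{(1+\sqrt\rho)(K+\sqrt\rho)}\ge\frac{K-1}{4K},\qquad\text{so}\qquad g^{-2}\le\frac{16K}\kappa .
\]
Hence (i) applies to $\xi=z_c-\chi$. If $\chi=0$, its variance is at most $q/g^2\le16\sqrt\rho/\kappa$. If $\chi=1$, it is at most $(1-u)/g^2\le16\rho^{-1/2}(1+2/\kappa)$, because $K\le\kappa+2$. In both cases $\Var\xi\le32\sqrt\rho/\kappa+16\rho^{-1/2}\chi$, and \eqref{eq:params} gives (ii).

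For (iii), we have $\theta h\le3\log Q$ and $\theta/g\le(1+\log\rho)/16\le\log Q$. Also $(d-1)\log Q\le\log N\le L=64\theta a$.
\end{proof}

\begin{lemma}
Trie-HH runs in expected time $\mathrm{poly}(n,\log N)$.
\end{lemma}
\begin{proof}
Consider a node that has just entered $F$ and is a prefix of no $x_i$. It is split only if the sum of $z_c-2a/n$ over some interval of steps reaches $h$. By Lemma~\ref{lem:noise}(ii) and Ville's inequality, applied from each starting step, this has probability at most $ne^{-\theta h}=1/(2Q)$. Let $E_j$ be the expected number of split nodes of length $j$, with $E_0=1$ for the root. Then $E_j\le n+E_{j-1}/2$, so $E_j\le2n$. Hence at most $2ndQ$ nodes ever enter $F$, in expectation.

We represent $F$ by the list of split nodes. We represent a report by the list of its ones, which is sampled by drawing geometric gaps. Since $q\le\rho^{-1/2}$, we have $Qq\le n+2$, so a report has at most $1+2nd(n+2)$ ones in expectation. A node that has never received a one has $W_c=0$ or $\hat v_c\le0$, and its counter is determined by the time at which its parent was split. Such nodes need not be stored. Each split node and each reported one therefore accounts for $\mathrm{poly}(n,\log N)$ work.
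\end{proof}

We turn to accuracy. Let $s_y$ be the number of holders of $y$ who have reported so far.

\begin{lemma}\label{lem:phase1}
Except with probability $4Ne^{-L}$, we have $|\hat v_y-s_y|\le714a+\omega s_y$ for every $y$ throughout Phase 1.
\end{lemma}
\begin{proof}
Fix the order of the individuals and an element $y$. At each step, let $c$ be the prefix of $y$ in $F$, let $z=z_c$, and let $\chi$ be as in Lemma~\ref{lem:noise}. Call the step \emph{early} if $c\ne y$ and \emph{late} otherwise. The type of a step is known before its report. So for either type and either sign,
\[
\exp\Big(\theta\sum\big(\pm(z-\chi)-2a/n-\omega\chi\big)\Big)
\]
is a supermartingale, where the sum runs over the steps of that type so far. By Ville's inequality, except with probability $4e^{-L}$, both types satisfy
\begin{equation}\label{eq:ville}
\Big|\sum(z-\chi)\Big|\le66a+\omega\sum\chi\qquad\text{at all times.}
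\end{equation}

For each of the $d-1$ proper prefixes $c$ of $y$, the sum of $z_c-2a/n$ over the steps that $c$ has spent in $F$ is at most $W_c\le h+1/g$. So the early steps satisfy $\sum z\le258a$, by Lemma~\ref{lem:noise}(iii). Then \eqref{eq:ville} and $\omega\le1/2$ give $\sum\chi\le648a$ over the early steps. In particular, at most $648a$ holders of $y$ report early. Over the late steps, $\sum z=\hat v_y$, and $\sum\chi$ counts the holders of $y$ who report late. Apply \eqref{eq:ville} to these steps and take a union bound over $y$.
\end{proof}

\begin{theorem}\label{thm:trie}
With probability at least $1-\beta$, Trie-HH returns a pair $(y,\hat v)$ with $|\hat v-v_y|\le10^6a$ and $v_y\ge M-2\cdot10^6a$. Here $a=O\big(1+\Phi_0(\log(N/\beta))\big)$.
\end{theorem}
\begin{proof}
Assume the conclusion of Lemma~\ref{lem:phase1}. By \eqref{eq:params}, throughout Phase 1,
\begin{equation}\label{eq:rough}
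\tfrac12s_y-R/100\le\hat v_y\le\tfrac32s_y+R/100 .
\end{equation}
Before the last step of the phase all estimates are below $R$. So at its end $s_y\le2.02R+1\le3R$, and hence
\begin{equation}\label{eq:first}
|\hat v_y-s_y|\le714a+9\cdot10^5a\qquad\text{for all }y.
\end{equation}
This proves the theorem if Phase 2 is not entered. If it is entered, then \eqref{eq:rough} shows that Phase 1 ended with some $s_y\ge R/2$. So we may assume $M\ge R/2$.

Generate the random order from independent uniform arrival times in $[0,1]$. Put $t_-=R/(4M)$ and $t_+=6R/M$. By the Chernoff bounds, the following hold except with probability $(N+3)e^{-R/32}\le(N+3)e^{-L}$.
\begin{itemize}
\item By time $t_-$, fewer than $R/2$ holders of each element have arrived, and at least $R/8$ holders of $y^*$ have arrived.
\item If $t_+\le1$, then by time $t_+$ more than $3R$ holders of $y^*$ have arrived, and at most $2nt_+$ individuals have arrived in all.
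\end{itemize}
By the first item, Phase 1 includes everyone who arrives by $t_-$. So \eqref{eq:rough} gives $\hat v_{y^*}\ge R/16-R/100\ge R/20$, and $y^*\in S$. By the second item, Phase 1 uses at most $2nt_+=12nR/M$ individuals, a bound that is trivial if $t_+>1$. Every $y\in S$ has $s_y\ge R/40$ by \eqref{eq:rough}. Therefore
\[
1\le|S|\le480n/M\le960n/R\le\kappa/100\le K/100 .
\]

Condition on the order and on Phase 1, and fix $y\in S$. Each increment of $\hat v_y$ in Phase 2 equals $\mathbf 1[x_i=y]$ plus an independent error of mean zero and magnitude at most $2$. The variance of this error is at most $4|S|/K$ if $x_i=y$, and at most $4/K$ otherwise. The total variance is thus at most $4(M|S|+n)/K\le2000n/\kappa$. By Lemma~\ref{lem:noise}(i) and \eqref{eq:params}, the sum $\Xi$ of the errors satisfies $\log\EE e^{\pm\theta\Xi}\le125\theta a$. So $|\Xi|\le189a$ except with probability $2e^{-L}$.

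Together with \eqref{eq:first}, this shows that all final estimates on $S$ are accurate to within $10^6a$. Since $y^*\in S$, both claims follow. The total failure probability is at most $(7N+3)e^{-L}\le\beta$.
\end{proof}

\subsection{An Upper Bound via Sampling}
In this subsection and the next, $\delta>0$, $L=\log(\lambda/(\delta\beta))\ge B$, and $a$ is a target error with $\Phi(L)\le a\le n$. By \eqref{eq:phi} we have $a^2\ge nL/\lambda$. If $\delta a<L/2$, it follows that $1\le n/a\le\lambda a/L<\lambda/(2\delta)$. Thus
\begin{equation}\label{eq:small}
\delta a<L/2\quad\Longrightarrow\quad\kappa\ge\delta\ \text{ and }\ n/(a\beta)\le e^L .
\end{equation}
\emph{Sample-HH} (Algorithm~\ref{alg:sample}) applies when $\delta a\ge\min\{B,L/2\}$.

\begin{algorithm}[ht]
\caption{Sample-HH}\label{alg:sample}
\begin{algorithmic}
\STATE If $\delta a\ge L/2$, set $r=\delta$ and $k=\lfloor\lambda/\delta\rfloor$. Otherwise set $r=B/a$ and $k=\lceil4Be^L\rceil$.
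\STATE Using her own coins, each individual reveals her element with probability $r$.
\STATE Let $S$ be the $k$ most often revealed elements, or all revealed elements if there are fewer.
\STATE If $|S|\le1$, return the member of $S$, or any element if $S$ is empty.
\STATE Run Trie-HH on the universe $S$ with failure probability $\beta/2$, treating other elements as $\bot$.
\RETURN the element that it finds.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
Sample-HH is strictly $(\epsilon,\delta)$-local.
\end{lemma}
\begin{proof}
An individual reveals her element with probability $r\le\delta$, whatever its value. Conditioned on not revealing it, her side of the conversation is $(\epsilon,0)$-private.
\end{proof}

\begin{theorem}\label{thm:sample}
If $\delta a\ge\min\{B,L/2\}$, then Sample-HH is $(O(a),\beta)$-accurate. For $\epsilon\le1$ it has an efficient non-interactive version with the same guarantee.
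\end{theorem}
\begin{proof}
We may assume $M>128a$. We first show that, except with probability $\beta/2$, the list $S$ contains an element of count at least $M-128a$.

Suppose that $\delta a<L/2$. The probability that $y^*$ is never revealed is at most $e^{-BM/a}\le\beta/4$. By \eqref{eq:small}, the expected number of individuals who reveal is $nB/a\le\beta Be^L$, so more than $k$ do so with probability at most $\beta/4$. Outside these two events, $y^*\in S$.

Suppose that $\delta a\ge L/2$. Let $w=\max\{64a,\min\{n/k,M-128a\}\}$, so that $M\ge w+64a$. Partition the elements of count at most $w$ into groups of total count at most $w$, merging groups for as long as possible. At most one group then has total at most $w/2$, so there are at most $3n/w$ groups. Put $x=256\delta a^2/w$. By the Chernoff bounds, a given group is revealed at least $\delta(w+32a)$ times with probability at most $e^{-x}$. Likewise, $y^*$ is revealed at most $\delta(w+32a)$ times with probability at most $e^{-x}$. Since $\delta k\ge\lambda/2$, we have $x\ge\min\{4\delta a,\,256\delta ka^2/n\}\ge2L$. So the total probability of these events is at most
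\[
\frac{4n}we^{-x}=\frac n{64\delta a^2}\,xe^{-x}\le\frac\lambda{64\delta L}\,e^{-x/2}\le\frac\beta2 .
\]
Outside them, $y^*$ is revealed at least once, and more often than every element of count at most $w$. If $y^*\notin S$, then $S$ consists of $k$ elements of count greater than $w$. This forces $w<n/k$, and hence $w\ge M-128a$, as required.

Trie-HH is run only if $k\ge2$, and then $\kappa\ge\delta$ in both cases. Since $\log(k/\beta)=O(L)$ and $a=\Omega(1)$, Theorem~\ref{thm:trie} and \eqref{eq:phi} show that it adds an error of $O(a)$.

For the non-interactive version, replace Trie-HH by a standard frequency oracle. View the elements as bit strings, give individual $i$ a public uniform bit string $r_i$, and let $\sigma_i(y)=(-1)^{\langle r_i,y\rangle}$. Along with her first message she sends $b_i=\sigma_i(x_i)$, negated with probability $1/(K+1)$. Then $\frac{K+1}{K-1}\sum_ib_i\sigma_i(y)$ has mean $v_y$ and is independent of $S$. For $\epsilon\le1$, Hoeffding's inequality shows that, except with probability $\beta/2$, its error on all of $S$ is $O(\sqrt{n\log(k/\beta)/\kappa})=O(a)$.
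\end{proof}

\subsection{The Lookup Mechanism}
It remains to treat local protocols when $1\le\delta a<L/2$. A sample of fixed rate $\delta$ may now miss $y^*$ too often. The \emph{Lookup mechanism} (Algorithm~\ref{alg:lookup}) first learns the hash value of a heavy element, so that it can stop sampling as soon as that value appears.

Let $N'$ be the least power of two that is at least $16(n/(a\beta))^2$. Let $\psi:[N]\to[N']$ be a pairwise independent hash function. If $N\le N'$, use the identity on $[N]$ instead. By \eqref{eq:small}, $\kappa\ge\delta$ and $\log(N'/\beta)=O(L)$. So there is an $A$ with $a\le A=O(a)$ that bounds both errors in Theorem~\ref{thm:trie} for the hashed universe and failure probability $\beta/4$.

\begin{algorithm}[ht]
\caption{The Lookup Mechanism}\label{alg:lookup}
\begin{algorithmic}
\STATE Run Trie-HH on the values $\psi(x_i)$ with failure probability $\beta/4$, obtaining $(b,\hat m)$.
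\STATE If $\hat m<4A$, return any element.
\STATE Give the individuals fresh independent uniform times in $[0,1]$.
\STATE In order of time, ask those with time at most $B/a$ to reveal their elements. Stop at the first element with hash value $b$.
\RETURN that element, or any element if there is none.
\end{algorithmic}
\end{algorithm}

Below, $m$ is the number of individuals with $\psi(x_i)=b$.

\begin{lemma}
If $1\le\delta a<L/2$, then the Lookup mechanism is $(\epsilon,\delta)$-local.
\end{lemma}
\begin{proof}
Fix a database and an individual $i$. If Trie-HH fails, then $i$ is asked to reveal her element with conditional probability at most $B/a$. If it succeeds and $\hat m\ge4A$, then $m\ge3a$. In this case $i$ is asked only if she precedes every other member of the bucket, which has probability at most $1/m$. Overall she is asked with probability at most
\[
\frac{\beta B}{4a}+\frac1{3a}\le\frac1a\le\delta .
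\]
The probability of any transcript in which she is not asked depends on $x_i$ only through her report to Trie-HH. So it changes by a factor of at most $e^\epsilon$ when $x_i$ changes.
\end{proof}

\begin{theorem}\label{thm:lookup}
If $1\le\delta a<L/2$, then the Lookup mechanism is $(O(a),\beta)$-accurate.
\end{theorem}
\begin{proof}
Let $Z$ count the ordered pairs of individuals with different elements and equal hash values. Then $\EE Z\le n^2/N'$, so $Z\le\beta a^2/4$ except with probability $\beta/4$. Assume this, and assume that Trie-HH succeeds. Then $m\ge M-A$. If $\hat m<4A$, then $M<6A$, and every output has error $O(a)$.

Otherwise $m\ge3a$. Suppose that all but $r$ members of the bucket hold its most common element $y$. Each member differs from at least $r$ others, so $mr\le Z$. This gives $r\le a$ and $r/m\le\beta/4$, and so $v_y\ge M-2A$. The probability that no member of the bucket has time at most $B/a$ is at most $e^{-3B}\le\beta/4$. The earliest member is uniformly distributed in the bucket, so she holds $y$ except with probability $\beta/4$. The four failure probabilities sum to $\beta$.
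\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Error $n$ is trivial, so we need only attain terms of $\cE$ that are at most $n$.

For the third term in (b), apply Theorem~\ref{thm:sample} with $a=B/\delta+\Phi(L)$. For the third term in (a), take $a=1/\delta+\Phi(L)$. Apply Theorem~\ref{thm:sample} if $\delta a\ge L/2$, and Theorem~\ref{thm:lookup} otherwise.

If $\kappa\ge\delta$, the second term is attained by Theorem~\ref{thm:trie}, and non-interactively by Theorem~\ref{thm:bns}, in view of \eqref{eq:phi}. If $\kappa<\delta$, then $L\le\log(N/\beta)$. Moreover, $\Phi(L)\le n$ and \eqref{eq:phi} imply $\Phi(L)\ge L/\lambda\ge B/(2\delta)$. So in this case the third term is at most a constant times the second.
\end{proof}

\section{Information Theoretic Lower Bounds}
Fix an $(\epsilon,\delta)$-local protocol that is $(\alpha,\beta)$-accurate, where $2\beta+\delta\le1-\gamma$. In this section $c$ denotes a positive constant that depends only on $\gamma$ and may change from line to line. Set
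\[
\eta=\gamma/100,\qquad \ell_0=4\eta^{-3},\qquad a=2\eta^{-3}(1+\alpha).
\]
We assume $a\le n/24$, since otherwise the lower bounds hold trivially.

Our hard instances are \emph{binary experiments}. In such an experiment, $m$ individuals are \emph{active}, where $n/3\le m\le n$, and the others hold fixed elements. Each active individual $i$ has a bit $X_i$, which selects one of two distributions from which she independently draws her element. Let $Y=\sum_iX_i$, and let $\Pi_p$ be the law of $T$ when the bits are independent with mean $p$.

One example is the \emph{threshold experiment} at a level $s\in[0,n/4]$. It has $m=\lfloor n/2\rfloor$ active individuals, who hold element $1$ if $X_i=1$ and element $2$ otherwise. Let $r$ be the largest integer with $2(r+s)-n<-\alpha$, so that $0\le r\le n-m$. Of the inactive individuals, $r$ hold $1$ and the rest hold $2$. Then $v_1-v_2=2(r+Y)-n$, and therefore
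\begin{equation}\label{eq:threshold}
\text{$1$ is incorrect if $Y\le s$,}\qquad\text{only $1$ is correct if $Y>s+\alpha+1$.}
\end{equation}

\subsection{A Lower Bound via Anti-Concentration}
As in~\cite{HKR12}, we use the fact that independent inputs remain independent given the transcript. We need a local form of the argument, which compares two exact values of $Y$.

\begin{lemma}\label{lem:anti}
We have $1+\alpha\ge c\sqrt{n/K}$.
\end{lemma}
\begin{proof}
Use the threshold experiment with $s=\lfloor m/(2K)\rfloor$, and let $w=\lfloor\alpha\rfloor+2$. Since $n/K\le6(s+1)$, it suffices to derive a contradiction from $w\le\eta^3\sqrt s/28$.

Draw the bits with mean $p=s/m\le1/(2K)$, and write $b_j=\Pr[Y=j]$. The mode of $Y$ is $s$, and $\Pr[|Y-s|<2\sqrt s]\ge3/4$, so $b_s\ge1/(7\sqrt s)$. By Lemma~\ref{lem:smooth}, $b_{s+w}\ge b_s-2w/s\ge(1-\eta)b_s$.

By \eqref{eq:product}, the bits are independent given $T$. Let $\pi_i$ be their conditional means, and let $\sigma^2=\sum_i\pi_i(1-\pi_i)$. Call $T$ \emph{good} if $\sigma^2\ge\eta^2s/2$, and \emph{bad} otherwise. We claim that
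\begin{equation}\label{eq:good}
\Pr[T\text{ is bad}\mid Y=s+w]\le\delta+7\eta .
\end{equation}

Call $i$ \emph{exposed} if $\pi_i>1-\eta$, and let $U$ count the unexposed $i$ with $X_i=1$. A transcript that exposes $i$ is at least $\frac{1-\eta}\eta\cdot\frac{1-p}p\ge\frac K{2\eta}$ times as likely when $X_i=1$ as when $X_i=0$, whatever the other bits are. So on a fixed input with $X_i=0$, individual $i$ is exposed with probability at most $2\eta/K$. By privacy, on a fixed input with $X_i=1$ she is exposed with probability at most $2\eta+\delta$. Markov's inequality now gives
\[
\Pr[U<\eta s\mid Y=s+w]\le\frac{\delta+2\eta}{1-\eta}\le\delta+6\eta .
\]
On the other hand, given a bad transcript, $U$ has mean at most $\sigma^2/\eta\le\eta s/2$ and variance at most $\eta^2s/2$. By Chebyshev's inequality, $\Pr[T\text{ is bad},\,U\ge\eta s]\le2/s\le\eta\,b_{s+w}$. This proves \eqref{eq:good}.

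Let $G$ be the event that $T$ is good and the output is $1$. By \eqref{eq:threshold} and \eqref{eq:good},
\[
\Pr[G,\,Y=s+w]\ge(1-\beta-\delta-7\eta)(1-\eta)b_s,\qquad \Pr[G,\,Y=s]\le\beta b_s .
\]
Lemma~\ref{lem:smooth}, applied given each good transcript, shows that these two probabilities differ by at most $2w/(\eta^2s)\le\eta b_s$. Hence $1-2\beta-\delta\le9\eta<\gamma$, a contradiction.
\end{proof}

\subsection{A Lower Bound via Planting}
We first bound the divergence between transcripts. It matters that the coefficient of $m\kl(p,q)$ below is exactly $\delta$.

Given that it is unmarked, the output of $\RR$ on a bit of mean $p$ has mean $\tilde p=(1+(K-1)p)/(K+1)$. Let $0\le q\le p\le1/2$ and $\Delta=p-q$. By \eqref{eq:kl} and the concavity of the logarithm,
\begin{equation}\label{eq:rrkl}
\kl(\tilde p,\tilde q)\le\frac{K-1}{K+1}\,\Delta\log\big(1+2(K-1)\Delta\big)\le\Delta\log(1+2\kappa\Delta).
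\end{equation}

\begin{lemma}\label{lem:div}
In any binary experiment, for $0<q\le p\le1/2$ and $\Delta=p-q$,
\[
\KL(\Pi_p\|\Pi_q)\le\delta m\kl(p,q)+m\Delta\log(1+2\kappa\Delta).
\]
\end{lemma}
\begin{proof}
Let $\Pi^{(i)}$ be the law of $T$ when $X_i$ has mean $q$ and the other bits have mean $p$. Averaging \eqref{eq:product} over independent inputs preserves its product form, so $\Pi_p/\Pi_q=\prod_i(\Pi_p/\Pi^{(i)})$ on the support of $\Pi_p$. Hence $\KL(\Pi_p\|\Pi_q)=\sum_i\KL(\Pi_p\|\Pi^{(i)})$.

When the other bits have mean $p$, the laws of $T$ given $X_i=0$ and given $X_i=1$ are $(\epsilon,\delta)$-close, by averaging the privacy inequalities. By Theorem~\ref{thm:rr} and data processing, the $i$th term is at most $\delta\kl(p,q)+(1-\delta)\kl(\tilde p,\tilde q)$. Now apply \eqref{eq:rrkl}.
\end{proof}

The next lemma chooses how much the decoys fluctuate.

\begin{lemma}\label{lem:plant}
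Let $k\ge1$, $\ell\ge\ell_0$ and $n/3\le m\le n$. There are $0<q<p\le1/2$ with $q\le1/(4k)$, and $s\in[0,m/2]$, such that
\[
\Pr[\Bin(m,q)\ge s]\le e^{-\ell},\qquad \Pr[\Bin(m,p)\le s+\alpha+1]\le\eta,
\]
and every binary experiment with $m$ active individuals satisfies
\[
\KL(\Pi_p\|\Pi_q)\le(1+5\eta)\delta\ell+J_k+6I(a),\qquad\text{where }J_k=\delta a\log(1+24ka/n).
\]
\end{lemma}
\begin{proof}
Put $\Delta=a/m\le1/8$ and $p=q+\Delta$. The function $D(q)=m\kl(q+\Delta,q)$ is continuous and tends to infinity as $q\to0$. If $D(1/(4k))\ge(1+5\eta)\ell$, take $q=1/(4k)$. Otherwise take a smaller $q$ with $D(q)=(1+5\eta)\ell$. By \eqref{eq:kl}, in both cases
\[
(1+5\eta)\ell\le D(q)\le(1+5\eta)\ell+a\log(1+24ka/n).
\]
Since $m\Delta\log(1+2\kappa\Delta)\le6I(a)$, Lemma~\ref{lem:div} gives the divergence bound.

Let $s=mq+(1-2\eta)a$. By Taylor's formula,
\[
\frac{\kl(q+x,q)}{x^2}=\int_0^1\frac{(1-t)\,dt}{(q+tx)(1-q-tx)},
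\]
which decreases in $x$ while $q+x\le1/2$. So $m\kl(s/m,q)\ge(1-2\eta)^2D(q)\ge\ell$, and the Chernoff bound gives the first tail estimate.

For the second, \eqref{eq:kl} gives $\ell\le D(q)\le2a^2/(mq)$. Also $s+\alpha+1\le mp-\eta a$. By Chebyshev's inequality, the probability is at most $(mq+a)/(\eta a)^2\le\eta^{-2}(2/\ell+1/a)\le\eta$.
\end{proof}

By concavity, and because $24a\le n$, we have
\begin{equation}\label{eq:J}
J_k\le24I(a)\ \text{ if }\delta k\le\lambda,\qquad J_k\le\delta a\log(2k)\ \text{ for all }k\ge1.
\end{equation}
We now obtain the dependence on $\beta$, and then the dependence on $N$.

\begin{lemma}\label{lem:beta}
We have $I(a)\ge cB$.
\end{lemma}
\begin{proof}
For $\ell\ge\ell_0$, apply Lemma~\ref{lem:plant} with $k=1$ and $m=\lfloor n/2\rfloor$, and use the threshold experiment at the resulting level $s$. By \eqref{eq:threshold}, the output is $1$ with probability at least $1-\beta-\eta$ under $\Pi_p$, and at most $\beta+e^{-\ell}$ under $\Pi_q$. By \eqref{eq:J}, $\KL(\Pi_p\|\Pi_q)\le(1+5\eta)\delta\ell+30I(a)$.

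If $B\ge\ell_0$, take $\ell=B$. The first inequality in \eqref{eq:event} gives
\[
30I(a)\ge(1-\beta-\eta)(B-\log2)-\log2-(1+5\eta)\delta B\ge(\gamma-6\eta)B-2\ge\gamma B/2 .
\]

If $B<\ell_0$, it suffices to show $I(a)\ge c$. When $\delta\le\gamma^2/(2\ell_0)$, take $\ell=\ell_0$. The second inequality in \eqref{eq:event} gives $30I(a)\ge2(\gamma-2\eta)^2-(1+5\eta)\gamma^2/2\ge\gamma^2$. When $\delta>\gamma^2/(2\ell_0)$, we have $\lambda\ge c(\kappa+2)\ge cK$. Then Lemma~\ref{lem:anti} gives $\lambda a^2/n\ge c$. Since $a\ge1$, we conclude that $I(a)\ge\log(1+\lambda a^2/n)\ge c$.
\end{proof}

\begin{lemma}\label{lem:k}
For every integer $1\le k\le N/2$, we have $J_k+I(a)\ge c\log(2k)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:beta} we may assume $\log k\ge\ell_0$. Give each individual a \emph{default} element, so that every element is used $\lfloor n/N\rfloor$ or $\lceil n/N\rceil$ times and the elements of $[k]$ are used least often. The active individuals are those whose default is outside $[k]$. There are $m\ge n/2$ of them. Take $p,q,s$ from Lemma~\ref{lem:plant} with $\ell=\log(k/\eta)$.

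In the \emph{null distribution}, each active individual independently holds each element of $[k]$ with probability $q$, and otherwise holds her default. The inactive individuals hold their defaults. Some $j\in[k]$ is then output with probability at most $1/k$. Define a binary experiment as follows. If $X_i=1$, individual $i$ holds $j$. If $X_i=0$, she draws from her null distribution conditioned on not holding $j$. Then $\Pi_q$ is the law of $T$ under the null distribution.

Now let the bits have mean $p$. An active individual holds a given $y\in[k]\setminus\{j\}$ with probability $q(1-p)/(1-q)\le q$. So, except with probability $\eta+ke^{-\ell}=2\eta$, we have $Y>s+\alpha+1$ and each such $y$ has fewer than $s$ active holders. An element outside $[k]$ never exceeds its default count. Since default counts differ by at most one, $j$ is then the only correct output. By \eqref{eq:event},
\[
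(1-\beta-2\eta)\log k-\log2\le(1+5\eta)\delta\log(k/\eta)+J_k+6I(a).
\]
Hence $J_k+6I(a)\ge(\gamma-7\eta)\log k-\log2-2\log(1/\eta)\ge(\gamma/2)\log k$.
\end{proof}

In a strictly local protocol, the events on which different individuals give away their elements cannot be coordinated. This costs a factor of $B$.

\begin{lemma}\label{lem:strict}
If the protocol is strictly local and $\delta>0$, then $2\delta a\ge B-\log4$ or $I(a)\ge c\log N$.
\end{lemma}
\begin{proof}
Suppose that $\beta e^{2\delta a}<1/4$. Use the construction in the proof of Lemma~\ref{lem:k}, now with $k=\lfloor N/2\rfloor$, $q=0$ and $p=a/m$. Thus an active individual holds $j$ if $X_i=1$ and her default otherwise, and $\Pi_0$ outputs $j$ with probability at most $1/k$. By Theorem~\ref{thm:rr}, applied to each active individual, $T$ can be generated from independent samples $Z_i=\RR(X_i)$ with no further access to the bits.

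Let the bits have mean $p$, and condition on the event $H$ that no $Z_i$ equals $1^*$. We have $\Pr[H]=(1-p\delta)^m\ge e^{-2\delta a}$, so the conditional failure probability is at most $1/4$. Given $H$, the sum $Y$ is binomial with mean at least $(1-\delta)a\ge\gamma a\ge16(1+\alpha)$. By Chebyshev's inequality, $Y>1+\alpha$ with probability at least $3/4$, and then only $j$ is correct. So given $H$, the output is $j$ with probability at least $1/2$.

Given $H$, the $Z_i$ are independent. Each equals $0^*$ with probability $\delta'=\delta(1-p)/(1-p\delta)$, and is otherwise a bit of mean $\tilde p$. Its divergence from $\RR(0)$ is thus at most $\kl(\delta',\delta)+\kl(\tilde p,\tilde0)$. Here
\[
\kl(\delta',\delta)\le\frac{(\delta-\delta')^2}{\delta(1-\delta)}\le2\delta p^2 .
\]
By \eqref{eq:event}, data processing and \eqref{eq:rrkl},
\[
\tfrac12\log k-\log2\le4\delta a^2/n+6I(a)\le14I(a).
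\]
Since also $I(a)\ge c$ by Lemma~\ref{lem:beta}, we get $I(a)\ge c\log N$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:k} and \eqref{eq:J} twice. The choice $k=\lfloor N/2\rfloor$ shows that $\delta a\ge c$ or $I(a)\ge c\log N$. For $\delta>0$, the choice $k=\lfloor\min\{N/2,\lambda/\delta\}\rfloor$ shows that $I(a)\ge c\log\min\{N,\lambda/\delta\}$. Together with Lemma~\ref{lem:beta}, this leaves two possibilities:
\[
I(a)\ge c\log\frac N\beta,\qquad\text{or}\qquad \delta a\ge c\ \text{ and }\ I(a)\ge c\log\frac\lambda{\delta\beta}.
\]
By \eqref{eq:phi}, $I(a)\ge cL$ implies $a\ge c\,\Phi(L)$. So $a\ge c\,\cE(1)$ in both cases, which proves (a).

For a strictly local protocol, Lemma~\ref{lem:strict} allows us to add $2\delta a\ge B-\log4$ to the second possibility. Combined with $\delta a\ge c$, this gives $\delta a\ge cB$. Hence $a\ge c\,\cE(B)$. Non-interactive protocols are strictly local, so this proves (b).
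\end{proof}

\section{Discussion and Open Questions}
We have found the optimal error for the local heavy hitters problem of~\cite{HKR12} in terms of $n$, $N$, $\epsilon$, $\delta$ and $\beta$, and shown that it can be attained efficiently. Our protocols for $\delta>0$ reveal a few individuals' elements outright. They show what the definition permits, and we do not recommend them when $\delta$ is large. The lower bounds show that no subtler use of $\delta$ does better by more than a constant factor.

Some questions remain. For $\epsilon>1$ we have determined only the interactive error. Trie-HH questions each individual once but uses $n$ rounds, and we have not determined how many rounds are needed. We have not optimized the constants, which are large, nor determined how the error behaves as $2\beta+\delta$ tends to $1$. Finally, our characterization concerns finding one heavy element. It would be interesting to obtain the same for the error of the whole histogram.

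\begin{thebibliography}{MMPRTV10}
\small
\bibitem[AAC21]{AAC21} S.~Asoodeh, M.~Aliakbarpour and F.~Calmon. Local differential privacy is equivalent to contraction of $E_\gamma$-divergence. arXiv:2102.01258, 2021.
\bibitem[BCO20]{BCO20} L.~Barnes, W.-N.~Chen and A.~\"Ozg\"ur. Fisher information under local differential privacy. arXiv:2005.10783, 2020.
\bibitem[BGMNW16]{BGMNW16} M.~Braverman, A.~Garg, T.~Ma, H.~Nguyen and D.~Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. STOC 2016.
\bibitem[BNO08]{BNO08} A.~Beimel, K.~Nissim and E.~Omri. Distributed private data analysis: simultaneously solving how and what. CRYPTO 2008.
\bibitem[BNS18]{BNS18} M.~Bun, J.~Nelson and U.~Stemmer. Heavy hitters and the structure of local privacy. PODS 2018. arXiv:1711.04740.
\bibitem[BNST17]{BNST17} R.~Bassily, K.~Nissim, U.~Stemmer and A.~Thakurta. Practical locally private heavy hitters. NeurIPS 2017. arXiv:1707.04982.
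\bibitem[BS15]{BS15} R.~Bassily and A.~Smith. Local, private, efficient protocols for succinct histograms. STOC 2015. arXiv:1504.04686.
\bibitem[CG25]{CG25} C.~Canonne and A.~Gentle. Locally private histograms in all privacy regimes. ITCS 2025. arXiv:2408.04888.
\bibitem[CSS12]{CSS12} T.-H.~H.~Chan, E.~Shi and D.~Song. Optimal lower bound for differentially private multi-party aggregation. ESA 2012.
\bibitem[DJW13]{DJW13} J.~Duchi, M.~Jordan and M.~Wainwright. Local privacy and statistical minimax rates. FOCS 2013.
\bibitem[DR19]{DR19} J.~Duchi and R.~Rogers. Lower bounds for locally private estimation via communication complexity. COLT 2019. arXiv:1902.00582.
\bibitem[EPK14]{EPK14} \'U.~Erlingsson, V.~Pihur and A.~Korolova. RAPPOR: randomized aggregatable privacy-preserving ordinal response. CCS 2014.
\bibitem[EV02]{EV02} C.~Estan and G.~Varghese. New directions in traffic measurement and accounting. SIGCOMM 2002.
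\bibitem[GGKPV21]{GGKPV21} B.~Ghazi, N.~Golowich, R.~Kumar, R.~Pagh and A.~Velingker. On the power of multiple anonymous messages. EUROCRYPT 2021. arXiv:1908.11358.
\bibitem[HKR12]{HKR12} J.~Hsu, S.~Khanna and A.~Roth. Distributed private heavy hitters. ICALP 2012. arXiv:1202.4910.
\bibitem[JMNR19]{JMNR19} M.~Joseph, J.~Mao, S.~Neel and A.~Roth. The role of interactivity in local differential privacy. FOCS 2019. arXiv:1904.03564.
\bibitem[KLNRS08]{KLNRS08} S.~Kasiviswanathan, H.~Lee, K.~Nissim, S.~Raskhodnikova and A.~Smith. What can we learn privately? FOCS 2008.
\bibitem[KOV15]{KOV15} P.~Kairouz, S.~Oh and P.~Viswanath. The composition theorem for differential privacy. ICML 2015.
\bibitem[Lyu22]{Lyu22} X.~Lyu. Composition theorems for interactive differential privacy. NeurIPS 2022. arXiv:2207.09397.
\bibitem[MMPRTV10]{MMPRTV10} A.~McGregor, I.~Mironov, T.~Pitassi, O.~Reingold, K.~Talwar and S.~Vadhan. The limits of two-party differential privacy. FOCS 2010.
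\bibitem[Pag54]{Page54} E.~S.~Page. Continuous inspection schemes. \emph{Biometrika} 41, 1954.
\bibitem[VZ23]{VZ23} S.~Vadhan and W.~Zhang. Concurrent composition theorems for differential privacy. STOC 2023.
\bibitem[WBLJ17]{WBLJ17} T.~Wang, J.~Blocki, N.~Li and S.~Jha. Locally differentially private protocols for frequency estimation. USENIX Security 2017.
\bibitem[WLJ17]{WLJ17} T.~Wang, N.~Li and S.~Jha. Locally differentially private heavy hitter identification. arXiv:1708.06674, 2017.
\bibitem[WW22]{WW22} H.~Wu and A.~Wirth. Asymptotically optimal locally private heavy hitters via parameterized sketches. AISTATS 2022. arXiv:2106.07815.
\bibitem[ZKMSL20]{ZKMSL20} W.~Zhu, P.~Kairouz, B.~McMahan, H.~Sun and W.~Li. Federated heavy hitters discovery with differential privacy. AISTATS 2020. arXiv:1902.08534.
\end{thebibliography}
\end{document}
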